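\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\Cm}{C^*_{\max}}
\newcommand{\tame}{\mathrm{tame}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Low}{Low}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
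\DeclareMathOperator{\inddiff}{inddiff}

\title[The Maximal Relative Index and Its Substitutes]{The Maximal Relative Index Is Stronger Than Its Geometric Substitutes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The relative index of Chang, Weinberger and Yu obstructs positive scalar curvature on compact spin manifolds with boundary. It is defined with maximal group $C^*$-algebras. Schick and Seyedhosseini proposed a functorial replacement built from normal coverings, and expected that no geometric information would be lost.

We show that this expectation fails, for their completion and for a much larger class. The class contains all functorial completions consisting of finite $C^*$-algebras, and those built from arbitrary coverings with flat bundles of finite type. From any closed spin manifold of dimension at least $5$ one can remove a neighbourhood of a $2$-complex so that the relative index vanishes in all these completions, while the maximal relative index retains the Rosenberg index modulo classes of degree at most $2$.

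For the completion of Schick and Seyedhosseini, obstructions are lost even when the fundamental group is free abelian and the boundary group is K-amenable, or linear over $\Z$. We also construct infinitely many metrics of positive scalar curvature which are distinguished by the maximal relative index and by none of these substitutes.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{SS} Schick and Seyedhosseini study the relative index which Chang, Weinberger and Yu \cite{CWY} associate to a compact spin manifold $M$ with boundary. Let $h\colon G\to\Gamma$ be the homomorphism $\pi_1(\partial M)\to\pi_1(M)$. As $h$ need not be injective, the construction requires a completion $C^*_d$ of group rings which is functorial for all homomorphisms. There is then an exact sequence
\begin{equation}\label{eq:seq}
\to K_*(C^*_d(G))\xrightarrow{h_*}K_*(C^*_d(\Gamma))\xrightarrow{j_d}K_*(C^*_d(\Gamma,G))\to
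\end{equation}
and a relative index $\mu_d([M,\partial M])\in K_{\dim M}(C^*_d(\Gamma,G))$. This index vanishes if $M$ has a metric of positive scalar curvature which is collared at the boundary.

The maximal completion is used in \cite{CWY}. In \cite{SS} it is replaced by the quotient completion $C^*_q$, defined by the regular representations of all quotient groups. This completion involves only Dirac operators on covering spaces, which makes the analysis much easier. The authors argue in their introduction that nothing should be lost, either for obstructions or for classification. They point to the absence of examples and to the Novikov conjecture.

Our goal is to decide whether this is so, and whether a larger completion of a similar nature would suffice. Both answers are negative. In Section~\ref{sec:compl} we define the class of \emph{tame} functorial completions. Besides $C^*_q$, it contains
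\begin{itemize}
\item every functorial completion whose algebras are finite, that is, contain no non-unitary isometry;
\item the completion defined by all coverings, normal or not, twisted by flat bundles whose holonomy generates a finite $C^*$-algebra;
\item the completions defined by decay conditions on subquotients, in the spirit of \cite{BG}, and by all unitary representations of residually finite or a-T-menable subquotients.
\end{itemize}
The largest tame completion agrees with the maximal one on all residually finite groups and on all a-T-menable groups.

Write $\alpha_d(X)\in K_*(C^*_d(\pi_1(X)))$ for the Rosenberg index of a closed spin manifold $X$. Let $\Low_*(\Gamma)\subset K_*(\Cm(\Gamma))$ be the image under assembly of the K-homology of the $2$-skeleton of $B\Gamma$. Our main result is the following.

\begin{theorem}\label{thm:intro}
Let $X$ be a closed connected spin manifold of dimension $n\ge5$ with fundamental group $\Gamma$. There is a compact connected submanifold $M\subset X$ of codimension $0$, with connected boundary and $\pi_1(M)=\Gamma$, such that
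\begin{enumerate}
\item[(a)] $\mu_d([M,\partial M])=0$ for every tame completion $d$;
\item[(b)] the order of $\mu_{\max}([M,\partial M])$ equals the order of $\alpha_{\max}(X)$ modulo $\Low_n(\Gamma)$.
\end{enumerate}
\end{theorem}

For $X=T^n$ we obtain a manifold with fundamental group $\Z^n$ whose maximal relative index has infinite order and whose tame relative indices all vanish. In particular, a functorial completion which detects every obstruction seen by the maximal one must contain non-unitary isometries.

The boundary group in Theorem~\ref{thm:intro} is very large, but this is not the cause of the phenomenon. In Theorem~\ref{thm:nice} we show that $C^*_q$ already loses the obstruction for a K-amenable boundary group which satisfies the Baum--Connes conjecture. There we also give a boundary group inside $\GL_m(\Z)$ for which all coverings and all tracial flat bundles together miss the obstruction. Theorem~\ref{thm:class} is the analogue of Theorem~\ref{thm:intro} for the classification of metrics.

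The reason why the Novikov conjecture offers no protection is visible in \eqref{eq:seq}. The relative index of our manifolds is $j_d(\alpha_d(X))$. It vanishes exactly if $\alpha_d(X)$ lifts to $K_*(C^*_d(G))$, and a lift need not come from K-homology. We arrange that the kernel of $h$ has a Kazhdan projection in $C^*_d(G)$, which supplies such lifts, although this kernel does not have property~(T). We then have to exclude all lifts in the maximal algebra. In Section~\ref{sec:rips} this is done with an action on a tree. In Section~\ref{sec:arith} it is done by comparing the degree of an index polynomial with the number of low eigenvalues of a harmonic oscillator.

Let us discuss earlier work. The maximal relative index and its vanishing theorem are treated in \cite{CWY,DG,GXY,Ku}. For absolute indices, the recent preprint \cite{OA} constructs a finitely generated group with a K-homology class which vanishes under reduced assembly. By \cite{HS} this class survives under maximal assembly. That result concerns the reduced completion, which is not functorial, and it rests on a failure of the reduced strong Novikov conjecture. Our results concern functorial completions, include groups for which that conjecture holds, and use no expanders.

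Several ingredients have known sources. Kazhdan projections are used to produce exotic K-theory classes in \cite{HLS}. Our amalgam is a variant of the construction of Rips \cite{Ri}, for which Kazhdan kernels were obtained in \cite{OW,BO}. Our treatment of coverings follows the observation of Glasner and Monod \cite{GM} on amenable actions of free products of simple Kazhdan groups. The behaviour of compressed Kazhdan subgroups in finite $C^*$-algebras underlies the recent examples of non-MF groups, see \cite[Appendix~A]{FSS}. The spectral gap in Section~\ref{sec:arith} is of a kind familiar for irreducible lattices \cite{LZ,Co,DV}. The operator used there is a Fock space form of the Bott--Dirac operator of \cite{HK}.

\begin{remark}
We do not prove that \emph{every} functorial completion other than the maximal one loses an obstruction. Nor do we settle the maximal strong Novikov conjecture for groups.
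\end{remark}

\begin{remark}
We use complex K-theory. Groups are countable and discrete, except for the Lie groups in Section~\ref{sec:arith}, and representations are unitary.
\end{remark}

\subsection{Structure of the paper}
Section~\ref{sec:compl} introduces the completions and reduces our problem to one about group homomorphisms. Section~\ref{sec:rips} contains the amalgam construction, and Section~\ref{sec:arith} the arithmetic example. The geometric theorems are proved in Section~\ref{sec:main}.

\section{Functorial Completions and the Relative Index}\label{sec:compl}

\subsection{Tame and Tracial Completions}

A \emph{functorial completion} $d$ assigns to each group $G$ a $C^*$-completion $C^*_d(G)$ of $\C[G]$, with norm at least the reduced norm, such that every group homomorphism extends to the completions. The smallest one is $C^*_q$, defined by the representations $\ell^2(G/H)$ with $H$ normal in $G$.

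\begin{definition}\label{def:tame}
A representation $\rho$ of a group $H$ is \emph{tame} if at least one of the following holds.
\begin{enumerate}
\item[(F)] The $C^*$-algebra generated by $\rho(H)$ is finite.
\item[(M)] The matrix coefficients of $\rho$ vanish at infinity on the discrete group $H/\ker\rho$.
\item[(R)] Every finitely generated subgroup of $H/\ker\rho$ is residually finite or a-T-menable.
\end{enumerate}
It is \emph{tracial} if $\rho(H)$ generates a finite von Neumann algebra.

Let $C^*_\tame(G)$ be the completion of $\C[G]$ with respect to all representations $\Ind_H^G\rho$, where $H\subset G$ is any subgroup and $\rho$ is tame. Define $C^*_\tr(G)$ in the same way with tracial $\rho$. A functorial completion is \emph{tame} if its norm is at most that of $C^*_\tame$.
\end{definition}

Each of these conditions on $\rho$ is preserved by composition with a homomorphism $H'\to H$. The pullback of $\Ind_H^G\rho$ along $G'\to G$ splits, according to the $G'$-orbits on $G/H$, into representations induced from such compositions. Hence $C^*_\tame$ and $C^*_\tr$ are functorial, and there are natural surjections
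\[
\Cm(G)\to C^*_\tame(G)\to C^*_\tr(G)\to C^*_q(G).
\]

\subsection{The Relative Index Map}

For $h\colon G\to\Gamma$ let $C^*_d(\Gamma,G)$ be the suspension of the mapping cone of $C^*_d(G)\to C^*_d(\Gamma)$. We use the following facts about the relative index map
\[
\mu_{\max}\colon K_*(B\Gamma,BG)\to K_*(\Cm(\Gamma,G)),
\]
for which we refer to \cite{CWY,SS,DG,GXY,Ku}.
\begin{itemize}
\item It is natural in $h$. Together with the assembly maps of $G$ and $\Gamma$, it maps the K-homology sequence of $(B\Gamma,BG)$ to the sequence \eqref{eq:seq}.
\item If a compact spin manifold $M$ has a collared metric of positive scalar curvature, then $\mu_{\max}([M,\partial M])=0$.
\end{itemize}
We define $\mu_d$ by composing $\mu_{\max}$ with the map induced by $\Cm\to C^*_d$. For $d=q$ this is the index of \cite{SS}.

\begin{lemma}\label{lem:manifold}
Let $X$ be a closed connected spin manifold of dimension $n\ge5$, let $G$ be finitely presented, and let $h\colon G\to\Gamma=\pi_1(X)$ be a homomorphism. There is a compact connected submanifold $M\subset X$ of codimension $0$ with connected boundary such that $\pi_1(\partial M)\to\pi_1(M)$ is isomorphic to $h$, and
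\[
\mu_d([M,\partial M])=j_d(\alpha_d(X))
\]
for every functorial completion $d$.
\end{lemma}

\begin{proof}
Choose a finite connected simplicial $2$-complex $Y$ with fundamental group $G$ and a map $Y\to X$ inducing $h$. By general position we may take this map to be an embedding. Let $W$ be a smooth regular neighbourhood of $Y$, and put $M=X\setminus\operatorname{int}W$.

Since $Y$ has codimension at least $3$, the inclusions $M\subset X$ and $\partial M\subset W$ induce bijections on $\pi_0$ and $\pi_1$. The inclusion $(M,\partial M)\to(X,W)$ sends $[M,\partial M]$ to the image of $[X]$ in $K_n(X,W)$. The formula follows by naturality.
\end{proof}

\subsection{Kernels with a Spectral Gap}

For a group $N$ with finite generating set $\Sigma$, put $\Delta_N=\sum_{s\in\Sigma}(1-s)^*(1-s)$. We say that a finitely generated subgroup $N\subset G$ has a \emph{spectral gap} in $C^*_d(G)$ if $0$ is an isolated point of the spectrum of $\Delta_N$ in this algebra. This does not depend on $\Sigma$, and it passes to smaller functorial completions.

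\begin{lemma}\label{lem:gap}
Let $h\colon G\to\Gamma$ be surjective. Suppose that its kernel $N$ is finitely generated and has a spectral gap in $C^*_d(G)$. Then $j_d$ vanishes on the image of $K_*(\Cm(\Gamma))\to K_*(C^*_d(\Gamma))$.
\end{lemma}

\begin{proof}
Let $e\in C^*_d(G)$ be the spectral projection of $\Delta_N$ at $0$. In a faithful representation it is the projection onto the $N$-invariant vectors. It is central because $N$ is normal. Thus $h(g)\mapsto ge$ is a well-defined homomorphism from $\Gamma$ to the unitary group of $eC^*_d(G)$. It extends to a $*$-homomorphism $s\colon\Cm(\Gamma)\to C^*_d(G)$.

Since $h(\Delta_N)=0$, we have $h(e)=1$. So $h\circ s$ is the canonical map $\Cm(\Gamma)\to C^*_d(\Gamma)$, and the claim follows from \eqref{eq:seq}.
\end{proof}

\section{A Rips Construction by Amalgamation}\label{sec:rips}

\subsection{Construction of the Group}\label{sec:constr}

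Let $\Gamma$ be a finitely presented group. Let $K$ be a finitely presented perfect group which contains a copy of $K*\Z$. Two choices of $K$ are made in Section~\ref{sec:choices}. The kernel of $K*\Z\to\Z$ is a free product of infinitely many copies of $K$. Therefore $K$ contains every free product of finitely many copies of $K$ and of $\Z$.

Choose a finite presentation of $\Gamma$ in which one of the generators, called $t$, is also a relator. Let $F$ be the free group on the generators. Let $R\subset F$ be the subgroup generated by the relators; it is a finitely generated free group. Let $S\subset F\setminus\{1\}$ consist of the generators, their inverses, and $t^2$. Put
\[
P=K*F,\qquad A=\langle sKs^{-1}:s\in S\rangle\subset P.
\]
The normal form in $P$ shows that $A$ is the free product of the groups $sKs^{-1}$. It also shows that every non-trivial element of $A$ begins and ends with a non-trivial letter from $F$.

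Let $D$ be the abstract free product $A*R$. Fix an embedding $D*\Z*\Z\to K$. Denote its restriction to $D$ by $\iota$, and the images of the generators of the two cyclic factors by $k$ and $l$. Define $\beta\colon D\to P$ by
\[
\beta(a)=kak^{-1}\quad(a\in A),\qquad \beta(r)=lrl^{-1}\quad(r\in R).
\]

\begin{lemma}\label{lem:inj}
The homomorphism $(\mathrm{id},\iota,\beta)\colon F*D*D\to P$ is injective.
\end{lemma}

\begin{proof}
Write the source as $F*D*A*R$ and consider a non-empty reduced word in these four factors. Call its letters from $F$, $A$ and $R$ its cores. If there is no core, the word is a single letter from $D$ and has non-trivial image.

A core $w$ is mapped to $uwu^{-1}$, where $u$ is $1$, $k$ or $l$ respectively. The normal form of $w$ in $P$ begins and ends with a non-trivial letter from $F$. Between two successive cores there stands an element $u^{-1}\iota(x)v\in K$ with $u,v\in\{1,k,l\}$ and $x\in D$. If $x=1$, then $u\ne v$ because the word is reduced. In all cases $u^{-1}\iota(x)v$ is non-trivial in $\iota(D)*\langle k\rangle*\langle l\rangle\subset K$. Hence there is no cancellation between cores, and the image of the word is non-trivial.
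\end{proof}

Take a second copy $P'=K'*F$ of $P$, with the corresponding $\iota'$, $\beta'$, $k'$ and $l'$. Embed $E=F*D*D$ in $P$ by $(\mathrm{id},\iota,\beta)$ and in $P'$ by $(\mathrm{id},\beta',\iota')$. Define
\[
G=P*_EP'.
\]
This group is finitely presented. It is the quotient of $K*K'*F$ by the relations
\begin{equation}\label{eq:rel}
\iota(x)=\beta'(x),\qquad \beta(x)=\iota'(x)\qquad(x\in D).
\end{equation}
Killing $K$ and $K'$ and mapping $F$ onto $\Gamma$ sends both sides of these relations to $1$. This defines a surjection $h\colon G\to\Gamma$.

\begin{lemma}\label{lem:kernel}
The kernel of $h$ is $N=\langle K,K'\rangle$. For every $s\in S$ we have
\begin{equation}\label{eq:compress}
(ks)K(ks)^{-1}\subset K',\qquad (k's)K'(k's)^{-1}\subset K.
\end{equation}
\end{lemma}

\begin{proof}
The inclusions are immediate from \eqref{eq:rel}. Since $k,k'\in N$, they imply $sNs^{-1}\subset N$ for all $s\in S$. Hence $N$ is normal, and $G/N$ is a quotient of $F$. Moreover $lRl^{-1}\subset K'$, so $R\subset N$. It follows that $G/N\to\Gamma$ is an isomorphism.
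\end{proof}

\subsection{The Image in Maximal K-theory}

In this subsection $C^*$ means $\Cm$. For homomorphisms $f\colon C\to B$ and $f'\colon C\to B'$, let $Z(C;B,B')$ be the $C^*$-algebra of triples
\[
(c,\varphi,\varphi')\in C^*(C)\oplus C_0((-1,0],C^*(B))\oplus C_0([0,1),C^*(B'))
\]
with $\varphi(0)=f(c)$ and $\varphi'(0)=f'(c)$. It is functorial in the diagram of groups. Projection onto the first entry gives a natural exact sequence
\begin{multline}\label{eq:cone}
K_{i+1}(C^*(B))\oplus K_{i+1}(C^*(B'))\to K_i(Z(C;B,B'))\\
\to K_i(C^*(C))\to K_i(C^*(B))\oplus K_i(C^*(B')),
\end{multline}
whose last map is $(f_*,f'_*)$ up to signs.

Two homomorphisms $B\to H$ and $B'\to H$ which agree on $C$ induce, by concatenation of $\varphi$ and $\varphi'$, a $*$-homomorphism
\[
Z(C;B,B')\to C_0((-1,1),C^*(H)).
\]
If $f$ and $f'$ are injective and $H=B*_CB'$, this map is an isomorphism in K-theory. This is the Mayer--Vietoris theorem for full amalgamated free products with conditional expectations \cite[Section~4]{FG}; for groups see also \cite{Pi}.

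\begin{proposition}\label{prop:low}
The image of $h_*\colon K_*(\Cm(G))\to K_*(\Cm(\Gamma))$ is $\Low_*(\Gamma)$.
\end{proposition}

\begin{proof}
Free groups and fundamental groups of closed oriented surfaces of positive genus have classifying spaces of dimension at most $2$. Their maximal assembly maps are surjective \cite{HK}. Hence every homomorphism from such a group to $\Gamma$ induces a map in K-theory with image in $\Low_*(\Gamma)$.

Let $\bar E=F*R*R$ be the free group obtained from $E$ by killing the two copies of $A$. The compositions $E\to P\to F$ and $E\to P'\to F$ factor through homomorphisms $f,f'\colon\bar E\to F$. Put $\bar Z=Z(\bar E;F,F)$. The composition
\[
Z(E;P,P')\to C_0((-1,1),C^*(G))\to C_0((-1,1),C^*(\Gamma))
\]
factors through $\bar Z$, and its first arrow is an isomorphism in K-theory. To see that the image of $h_*$ lies in $\Low_*(\Gamma)$, it therefore suffices to show that each $z\in K_i(\bar Z)$ is mapped into $\Low_{i+1}(\Gamma)$.

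This holds if $z$ comes from the first term of \eqref{eq:cone}, because $F$ is free. The group $K_0(C^*(\bar E))=\Z\cdot[1]$ injects into $K_0(C^*(F))$, so the case $i=0$ is done.

Let $i=1$. For a free group, $K_1$ of the group $C^*$-algebra is naturally the abelianisation. So the image of $z$ in $K_1(C^*(\bar E))$ is the class of some $w\in\bar E$, and by exactness $f(w),f'(w)\in[F,F]$. Write both as products of $g\ge1$ commutators. These expressions define a map of diagrams
\[
(F_{2g}\leftarrow\Z\to F_{2g})\longrightarrow(F\leftarrow\bar E\to F).
\]
Here the generator of $\Z$ goes to $w\in\bar E$, and to the standard product of $g$ commutators in each copy of the free group $F_{2g}$. The amalgam of the first diagram is the fundamental group of the closed oriented surface of genus $2g$.

By \eqref{eq:cone}, the generator of $K_1(C^*(\Z))$ lifts to $K_1(Z(\Z;F_{2g},F_{2g}))$. Let $z'\in K_1(\bar Z)$ be the image of a lift. The image of $z'$ in $K_0(C^*(\Gamma))$ comes from the surface group, and $z-z'$ comes from the first term of \eqref{eq:cone}. This proves one inclusion.

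For the other, note that $N$ is perfect, being generated by perfect subgroups. By the five-term exact sequence, $H_i(G;\Z)\to H_i(\Gamma;\Z)$ is onto for $i\le2$. No non-zero differential leaves these degrees in the Atiyah--Hirzebruch spectral sequence. Hence every class in $K_*(B\Gamma)$ which comes from the $2$-skeleton lifts to $K_*(BG)$.
\end{proof}

\subsection{The Spectral Gap}\label{sec:choices}

\begin{lemma}\label{lem:K}
There is a finitely presented group $K$ with property (T) which has no non-trivial finite quotient and contains every finitely presented group.
\end{lemma}

\begin{proof}
By Higman's theorem \cite{Hi}, some finitely presented group $U$ contains all finitely presented groups. Let $U^+$ be the HNN extension of $U\times U$ in which $(u,1)$ is conjugated to $(u,u)$ for all $u\in U$. Then $1\times U$ lies in the commutator subgroup of $U^+$. Consider the finitely presented ring
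\[
\mathcal A=\mathbb F_2[U^+]\otimes_{\mathbb F_2}\mathbb F_2\langle a_1,a_2,b_1,b_2\mid b_ia_j=\delta_{ij}\rangle .
\]
The second factor is non-zero, as it acts unitally on an infinite dimensional vector space. The ring $\mathcal A$ has no non-zero finite quotient. Indeed, in a finite quotient $a_1$ is invertible, so $b_2=0$ and $1=b_2a_2=0$.

The Steinberg group $\St_5(\mathcal A)$ is finitely presented \cite{KM} and has property (T) \cite{EJ}. Given a finite quotient of it, let $I$ be the set of $r\in\mathcal A$ for which all generators $x_{ij}(r)$ become trivial. This is an additive subgroup of finite index. It is an ideal by the relations $[x_{ij}(r),x_{jm}(r')]=x_{im}(rr')$. So $I=\mathcal A$, and the quotient is trivial.

By Whitehead's lemma, $u\mapsto\operatorname{diag}((1,u),1,1,1,1)$ embeds $U$ in the elementary group $E_5(\mathcal A)$. Lift the generators of $U$ to $\St_5(\mathcal A)$, and impose the finitely many defining relations of $U$ on the lifts. The resulting quotient $K$ still maps onto $E_5(\mathcal A)$. Hence it contains $U$.
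\end{proof}

This group is perfect and contains $K*\Z$, so we may use it in Section~\ref{sec:constr}.

\begin{proposition}\label{prop:tamegap}
With $K$ as in Lemma~\ref{lem:K}, the group $N$ has a spectral gap in $C^*_\tame(G)$.
\end{proposition}

\begin{proof}
In a representation of $N$, let $p$ and $p'$ be the projections onto the $K$-invariant and the $K'$-invariant vectors. By property (T) they lie in the $C^*$-algebra generated by the representation. Moreover there is $\varepsilon>0$, independent of the representation, such that
\[
\Delta_N=\Delta_K+\Delta_{K'}\ge\varepsilon(1-p)+\varepsilon(1-p').
\]
If $p$ and $p'$ commute, then $pp'$ is the projection onto the kernel of $\Delta_N$, and $\Delta_N\ge\varepsilon(1-pp')$. The spectrum of $\Delta_N$ then avoids $(0,\varepsilon)$.

Each representation defining $C^*_\tame(G)$ restricts on $N$ to a direct sum of representations $\Ind_H^N\rho$ with $\rho$ tame. It thus suffices to show that $p$ and $p'$ commute in each of these.

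Suppose first that $H\ne N$. The pointwise norm of a $K$-invariant vector is a $K$-invariant square summable function on $N/H$, so it is supported on finite $K$-orbits. These are fixed points, since $K$ has no non-trivial finite quotient. The same holds for $K'$. No point of $N/H$ is fixed by both groups, because they generate $N$. Thus $pp'=0$.

Now suppose that $H=N$. We claim that $p=p'$. Note that $t\in N$. By \eqref{eq:compress}, each of $K$ and $K'$ is conjugate in $N$ to a subgroup of the other. So if one of them acts trivially, then $p=p'=1$.

In case (R), the group $\rho(K)$ is residually finite or a-T-menable. It also has property (T) and no non-trivial finite quotient, so it is trivial. In case (M), if $p\neq0$ then $\rho(K)$ is finite and hence trivial, and likewise for $p'$. So either $p=p'=0$ or $p=p'=1$.

There remains case (F). In a finite $C^*$-algebra, two unitarily equivalent projections $e\le e'$ are equal. Indeed, if $e'=ueu^*$, then $u^*e'+1-e'$ is an isometry with range projection $1-(e'-e)$.

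Write $p^g=\rho(g)p\rho(g)^*$ for $g\in N$, and similarly for $p'$. For $s\in\{t,t^2\}$, the inclusions \eqref{eq:compress} give $p^{ks}\ge p'$ and $(p')^{k's}\ge p$. Therefore
\[
p^{k'sks}\ge(p')^{k's}\ge p.
\]
By finiteness both inequalities are equalities, so $p^{kt}=p'=p^{kt^2}$. Conjugating by $(kt)^{-1}$ gives $p=p^t$. Since $k\in K$, we conclude that $p'=p^{kt}=p^k=p$.
\end{proof}

For the quotient completion a much smaller $K$ suffices. Burger and Mozes \cite{BM} construct an infinite simple group $B$ which is an amalgam of two finitely generated non-abelian free groups over a finitely generated subgroup. Let $K=B*B$. The kernel of a retraction onto one factor is a free product of infinitely many copies of $B$. So $K$ contains $K*\Z$, and it is finitely presented and perfect.

\begin{proposition}\label{prop:qgap}
With $K=B*B$, the group $N$ has a spectral gap in $C^*_q(G)$. The group $G$ has a finite classifying space, is K-amenable, and satisfies the Baum--Connes conjecture with coefficients.
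\end{proposition}

\begin{proof}
The group $N$ is generated by four copies of $B$. Take for $\Delta_N$ the sum of their four Laplacians, and let $H$ be a normal subgroup of $G$. If $N\subset H$, then $\Delta_N$ acts as $0$ on $\ell^2(G/H)$. Otherwise one of the four copies of $B$ is not contained in $H$. By simplicity it meets $H$ trivially, so it acts on $\ell^2(G/H)$ by a multiple of its regular representation. As $B$ is not amenable, $\Delta_N\ge\varepsilon$ on $\ell^2(G/H)$, with $\varepsilon>0$ independent of $H$.

The groups $E$, $P$, $P'$ and $G$ are obtained from finitely generated free groups by finitely many amalgamations, each over a group obtained in the same way. This gives the finite classifying space. K-amenability and the Baum--Connes conjecture with coefficients pass to amalgams by \cite{Pi} and \cite{OO}.
\end{proof}

\section{An Arithmetic Example}\label{sec:arith}

\subsection{Construction of the Group}

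Let $\cO=\Z[\sqrt2]\subset\R$ and $V=\cO[i]^4\subset\C^4$, with the hermitian form
\[
\langle v,w\rangle=\bar v_1w_1+\bar v_2w_2+\sqrt2\,(\bar v_3w_3+\bar v_4w_4).
\]
It is positive definite, and its conjugate under $\sqrt2\mapsto-\sqrt2$ has signature $(2,2)$. By the theorem of Borel and Harish-Chandra, $\Lambda=\SU(V)$ is a cocompact lattice in $\SU(4)\times\SU(2,2)$. So it is finitely presented and has property (T). By the Borel density theorem its projection to $\SU(4)$ is dense.

Let $c$ be the standard symplectic form on $\Z^{10}$. Give $V\times\Z^{10}\times\cO$ the group law
\[
(v,x,z)(w,y,z')=\bigl(v+w,\;x+y,\;z+z'+\operatorname{Im}\langle v,w\rangle+c(x,y)\bigr).
\]
In this section $G$ is the semidirect product of this nilpotent group with $\Lambda$, which acts on the first coordinate. The group $G$ is finitely presented. The usual matrix model of a Heisenberg group embeds it in the automorphism group of the free abelian group $\cO\oplus V\oplus\cO^{10}\oplus\cO$.

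Let $h\colon G\to\Z^{10}$ be the projection to the coordinate $x$. Its kernel $N=(V\times\cO)\rtimes\Lambda$ is a cocompact lattice in $L_1\times L_2$, where
\[
L_1=(\C^4\times\R)\rtimes\SU(4),\qquad L_2=(\C^4\times\R)\rtimes\SU(2,2).
\]
Here $\C^4\times\R$ carries the Heisenberg group law of the respective hermitian form. The projection of $N$ to $L_1$ is injective and dense. The group $L_2$ is connected and perfect, and its Levi factor is simple of real rank $2$. So it has property (T) by \cite{Wa}.

\subsection{The Spectral Gap}

For a representation $\pi$ of $N$, let $\cH_c(\pi)$ be the space of vectors $\xi$ such that $\gamma\mapsto\pi(\gamma)\xi$ is continuous for the topology induced from $L_1$. This is a closed invariant subspace. On it $\pi$ extends to a continuous representation $\bar\pi$ of $L_1$.

\begin{lemma}\label{lem:cont}
Let $\pi=\Ind_H^N\rho$ with $\rho$ tracial. Then the Heisenberg subgroup of $L_1$ acts trivially on $\cH_c(\pi)$.
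\end{lemma}

\begin{proof}
We may assume that there is $\xi\ne0$ in $\cH_c(\pi)$. Its pointwise norm attains its maximum on a finite set $Y\subset N/H$, and is bounded away from the maximum outside $Y$. Hence $\gamma Y=Y$ for all $\gamma\in N$ sufficiently close to $1$ in $L_1$. These elements generate $N$, since $N$ is dense and $L_1$ is connected. Thus $N/H=Y$ is finite.

It follows that $\pi(N)''$ lies in a matrix algebra over $\rho(H)''$. So $\pi(N)''$ is finite, and so is its restriction $\bar\pi(L_1)''$ to $\cH_c(\pi)$. Let $\tau$ be a normal tracial state on the latter algebra. Then $\phi=\tau\circ\bar\pi$ is a continuous class function on $L_1$.

For $v\ne0$, the elements $(v,z)$ and $(v,0)$ of the Heisenberg group are conjugate. Letting $v\to0$ gives $\phi(0,z)=1$. As the normal tracial states form a faithful family, the centre of the Heisenberg group acts trivially.

Modulo this centre, $v\lambda$ is conjugate to $\lambda$ whenever $v\in\C^4$ and $\lambda\in\SU(4)$ does not have the eigenvalue $1$. Letting $\lambda\to1$ gives $\phi(v,0)=1$. So $(v,0)$ acts trivially as well.
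\end{proof}

\begin{proposition}\label{prop:trgap}
The group $N$ has a spectral gap in $C^*_\tr(G)$.
\end{proposition}

\begin{proof}
Suppose not. Then there is a direct sum of representations as in Lemma~\ref{lem:cont} such that the subrepresentation $\pi$ orthogonal to the invariant vectors has almost invariant vectors. The induced representation $\Pi=\Ind_N^{L_1\times L_2}\pi$ then has almost invariant vectors too. By property (T) for $L_2$, so does the representation of $L_1$ on the space $\Pi^{L_2}$ of $L_2$-invariant vectors.

Realise $\Pi$ on functions $u$ satisfying $u(g\gamma)=\pi(\gamma)^{-1}u(g)$. Sending $\xi$ to the function $(g_1,g_2)\mapsto\bar\pi(g_1)^{-1}\xi$ defines an $L_1$-equivariant isometry $\cH_c(\pi)\to\Pi^{L_2}$. We claim that it is onto. By convolution, the continuous functions are dense in $\Pi^{L_2}$. Such a function $u$ depends only on $g_1$, so the identity $\pi(\gamma)^{-1}u(1)=u(\gamma)$ shows that $u(1)\in\cH_c(\pi)$. By density of $N$ in $L_1$, the function $u$ is the image of $u(1)$. This proves the claim.

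Thus $\cH_c(\pi)$ has almost $N$-invariant vectors, and no non-zero invariant vector. By Lemma~\ref{lem:cont}, applied to each summand, the action of $N$ on it factors through $\Lambda$. This contradicts property (T) for $\Lambda$.
\end{proof}

\subsection{The Image in Maximal K-theory}

The Chern character of the dual torus is a map $\ch\colon K_0(C^*(\Z^{10}))\to\bigwedge^{\mathrm{even}}\R^{10}$. Let $\ch_{10}$ be its component of top degree. The families index theorem gives $\ch_{10}(\alpha_{\max}(T^{10}))\ne0$.

\begin{proposition}\label{prop:growth}
For every $w\in K_0(\Cm(G))$ we have $\ch_{10}(h_*w)=0$.
\end{proposition}

\begin{proof}
We attach to $w$ an index depending on a parameter $t\ge0$. We show that it is a polynomial whose coefficient of $t^5$ detects $\ch_{10}(h_*w)$, and that it grows at most like $t^4$.

\emph{The twisted algebras.} Let $A_t$ be the universal $C^*$-algebra generated by unitaries $u_x$, $x\in\Z^{10}$, with $u_xu_y=e^{-itc(x,y)}u_{x+y}$. Let $\tau_t$ be its canonical trace. For $T>0$, let $A_{[0,T]}$ be the $C([0,T])$-algebra with the same generators and relations, where $t$ is now the coordinate function. Elliott's trace formula \cite{El} states that
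\begin{equation}\label{eq:elliott}
\tau_t\bigl((\ev_t)_*y\bigr)=\bigl\langle\exp(\kappa tc),\ch((\ev_0)_*y)\bigr\rangle
\qquad\text{for } y\in K_0(A_{[0,T]}).
\end{equation}
Here $\kappa\ne0$ is a normalising constant, and the exponential is taken in the exterior algebra.

\emph{The operator.} Let $\cH$ be the tensor product of the symmetric Fock space of $(\C^4,\langle\,,\rangle)$ with $\bigwedge\C^4$, graded by the parity of the exterior degree. Choose an orthonormal basis of $\C^4$. Let $a_j$ and $f_j$ be the corresponding annihilation operators on the two factors, and put
\[
\cD=\sum_{j=1}^4(a_j^*f_j+a_jf_j^*).
\]
This operator is odd and self-adjoint, and commutes with the natural action $\lambda\mapsto U_\lambda$ of $\SU(4)$. Its square is the number operator $\sum_j(a_j^*a_j+f_j^*f_j)$. So its kernel is spanned by the vacuum, which is even and $\SU(4)$-invariant. The spectral projection $Q_r$ of $\cD$ for $[-r,r]$ satisfies
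\begin{equation}\label{eq:count}
\operatorname{rank}Q_r\le16(r^2+1)^4.
\end{equation}

The Weyl operators $W(v)=\exp(a^*(v)-a(v))$ satisfy $W(v)W(v')=e^{-i\operatorname{Im}\langle v,v'\rangle}W(v+v')$. They preserve the domain of $\cD$. Conjugation by $W(v)$ subtracts from $a_j$ the $j$-th coordinate of $v$, and hence
\begin{equation}\label{eq:weyl}
\|W(v)\cD W(v)^*-\cD\|=\|v\|.
\end{equation}

\emph{The index.} The formula
\[
\pi_t\bigl((v,x,z)\lambda\bigr)=e^{-itz}\,W(\sqrt t\,v)U_\lambda\otimes u_x
\]
defines a representation of $G$ on $\cH\otimes A_t$. Since $t\mapsto W(\sqrt t\,v)$ is strongly continuous, these combine to a representation on $\cH\otimes A_{[0,T]}$. By \eqref{eq:count} and \eqref{eq:weyl}, together with $\cD\otimes1$ we obtain an unbounded Kasparov module. Pairing it with $w$ gives a class $y\in K_0(A_{[0,T]})$. Put
\[
I(t)=\tau_t\bigl((\ev_t)_*y\bigr).
\]
This number does not depend on $T\ge t$.

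The representation $\pi_0$ commutes with $\cD$, so at $t=0$ only the vacuum contributes. Thus $(\ev_0)_*y=h_*w$. By \eqref{eq:elliott}, $I$ is a polynomial on $[0,\infty)$. Since $c^5\neq0$, its coefficient of $t^5$ vanishes if and only if $\ch_{10}(h_*w)=0$.

\emph{The growth.} It remains to show that $I(t)=O(t^4)$ as $t\to\infty$. By additivity we may assume that $w$ is the class of a projection $p\in M_m(\Cm(G))$. Choose $b\in M_m(\C[G])$ with $\|p-b\|<1/10$. By \eqref{eq:weyl}, $\|[\cD,\pi_t(b)]\|\le C\sqrt t$ with $C$ independent of $t$.

Fix a smooth odd function $\chi\colon\R\to[-1,1]$ which equals $1$ on $[1,\infty)$. The Fourier transform of $\chi'$ is integrable, so there is a constant $C_\chi$ with
\[
\|[\chi(\cD/r),\pi_t(b)]\|\le C_\chi r^{-1}\|[\cD,\pi_t(b)]\|\qquad(r>0).
\]
Take $r=r_0\sqrt t$, where $r_0$ is large and independent of $t>0$. Then $\Phi=\chi(\cD/r)$ and $p_t=\pi_t(p)$ satisfy $\|[\Phi,p_t]\|\le1/2$.

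Regard $p_t$, $\Phi$ and $Q_r$ as elements of the semifinite von Neumann algebra $B(\cH^m)\bar\otimes A_t''$, with trace $\operatorname{Tr}\otimes\tau_t$. The number $I(t)$ is the graded dimension of the kernel of $p_t\Phi p_t$ on the range of $p_t$.

A vector $\xi$ in this kernel satisfies $\Phi\xi=[\Phi,p_t]\xi$, so $\|\Phi\xi\|\le\|\xi\|/2$. If also $Q_r\xi=0$, then $\|\Phi\xi\|=\|\xi\|$, and hence $\xi=0$. So $Q_r$ is injective on the kernel, and the projection onto the kernel is equivalent to a subprojection of $Q_r$. By \eqref{eq:count},
\[
|I(t)|\le16m(r_0^2t+1)^4.\qedhere
\]
\end{proof}

\section{Statement and Proof of the Main Theorems}\label{sec:main}

\subsection{Obstructions}

We can now prove Theorem~\ref{thm:intro}, in a slightly more precise form.

\begin{theorem}\label{thm:main}
For every finitely presented group $\Gamma$ there are a finitely presented group $G$ and a surjection $h\colon G\to\Gamma$ with the following property. Every closed connected spin manifold $X$ of dimension $n\ge5$ with fundamental group $\Gamma$ contains a compact connected submanifold $M$ of codimension $0$ with connected boundary, such that $\pi_1(\partial M)\to\pi_1(M)$ is isomorphic to $h$ and
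\begin{enumerate}
\item[(a)] $\mu_d([M,\partial M])=0$ for every tame completion $d$, and for every functorial completion $d$ such that $C^*_d(G)$ is finite;
\item[(b)] for $m\in\Z$, we have $m\,\mu_{\max}([M,\partial M])=0$ if and only if $m\,\alpha_{\max}(X)\in\Low_n(\Gamma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $h$ from Section~\ref{sec:constr}, with $K$ as in Lemma~\ref{lem:K}, and take $M$ from Lemma~\ref{lem:manifold}. Then $\mu_d([M,\partial M])=j_d(\alpha_d(X))$.

Under either assumption in (a), $C^*_d(G)$ is a quotient of $C^*_\tame(G)$. So (a) follows from Proposition~\ref{prop:tamegap} and Lemma~\ref{lem:gap}. By \eqref{eq:seq} and Proposition~\ref{prop:low}, the kernel of $j_{\max}$ is $\Low_*(\Gamma)$. This gives (b).
\end{proof}

\begin{corollary}\label{cor:torus}
For every $n\ge5$ there is a compact spin $n$-manifold with fundamental group $\Z^n$ whose relative index vanishes in every tame completion and has infinite order in the maximal completion. It admits no collared metric of positive scalar curvature.
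\end{corollary}

\begin{proof}
Assembly is an isomorphism for $\Z^n$, and no non-zero multiple of $[T^n]$ comes from the $2$-skeleton. So $\alpha_{\max}(T^n)$ has infinite order modulo $\Low_n(\Z^n)$. Apply Theorem~\ref{thm:main} to $T^n$.
\end{proof}

\begin{theorem}\label{thm:nice}
There are compact spin manifolds $M$ with connected boundary, free abelian fundamental group and maximal relative index of infinite order, of each of the following two kinds.
\begin{enumerate}
\item[(a)] The dimension is any given $n\ge5$, and $\mu_q([M,\partial M])=0$. The group $\pi_1(\partial M)$ is K-amenable, has a finite classifying space, and satisfies the Baum--Connes conjecture with coefficients. The maximal relative index map of the pair of fundamental groups is an isomorphism.
\item[(b)] The dimension is $10$, and $\mu_\tr([M,\partial M])$ and $\mu_q([M,\partial M])$ both vanish. The group $\pi_1(\partial M)$ is a subgroup of $\GL_m(\Z)$ for some $m$.
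\end{enumerate}
\end{theorem}

\begin{proof}
For (a), apply Lemma~\ref{lem:manifold} to $T^n$ and the homomorphism of Section~\ref{sec:constr} with $K=B*B$. Vanishing follows from Proposition~\ref{prop:qgap} and Lemma~\ref{lem:gap}. Infinite order follows from Proposition~\ref{prop:low} as above. By Proposition~\ref{prop:qgap}, the maximal assembly map of $G$ is an isomorphism. The same holds for $\Z^n$, and hence for the pair by the five lemma.

For (b), apply Lemma~\ref{lem:manifold} to $T^{10}$ and the homomorphism of Section~\ref{sec:arith}. Vanishing follows from Proposition~\ref{prop:trgap} and Lemma~\ref{lem:gap}. By Proposition~\ref{prop:growth}, no non-zero multiple of $\alpha_{\max}(T^{10})$ lies in the image of $h_*$, which is the kernel of $j_{\max}$.
\end{proof}

\subsection{Classification}

Let $g$ and $g'$ be collared metrics of positive scalar curvature on a compact spin $n$-manifold $M$ which agree near the boundary. Attach a half-infinite cylinder to $M$ to obtain $M_\infty$. Interpolating between $g$ and $g'$ gives a complete metric on $M_\infty\times\R$ with uniformly positive scalar curvature outside a compact set. The index of its Dirac operator, twisted by the Mishchenko bundle, is the index difference
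\[
\inddiff_d(g,g')\in K_{n+1}(C^*_d(\pi_1(M))).
\]
When the boundary metric is allowed to vary, the appropriate invariant is the \emph{relative index difference} $j_d(\inddiff_d(g,g'))$.

\begin{theorem}\label{thm:class}
For every $n\ge5$ there is a compact spin $n$-manifold $M$ with fundamental group $\Z^{n+1}$ and with collared metrics $g_0,g_1,\dots$ of positive scalar curvature, all equal near the boundary, such that for $m\ne m'$
\begin{enumerate}
\item[(a)] the relative index difference of $g_m$ and $g_{m'}$ vanishes in every tame completion and has infinite order in the maximal one;
\item[(b)] $g_m$ and $g_{m'}$ are not joined by a path of collared metrics of positive scalar curvature, even if the boundary metric may vary along the path.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X=T^{n+1}$ and $\Gamma=\Z^{n+1}$, and let $h\colon G\to\Gamma$ be as in the proof of Theorem~\ref{thm:main}. We have seen that $j_d(\alpha_d(X))$ is zero for tame $d$ and has infinite order for $d=\max$.

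Choose a spin $n$-dimensional handlebody $W_0$ with handles of index at most $2$ and fundamental group $G$. Attach $2$-handles along finitely many generators of $\ker h$, with framings compatible with the spin structure. This gives $W_1=W_0\cup U$ with fundamental group $\Gamma$, where $U$ is a cobordism from $\partial W_0$ to $\partial W_1$. Put $M=U\cup_{\partial W_1}(-W_1)$. Then $\partial M=\partial W_0$, and $\pi_1(\partial M)\to\pi_1(M)$ is $h$.

The surgery theorem \cite{GL,Ga} extends a metric of positive scalar curvature over the trace of surgeries of codimension at least $3$, as a product near the ends. It gives such a metric on $W_1$ which is a product near $\partial W_0$ and $\partial W_1$. Doubling and restricting, we obtain $g_0$ on $M$.

For $m\ge1$, consider the disjoint union of $M\times[0,1]$ and $m$ copies of $X$, with its map to $B\Gamma$. By interior spin surgeries over $B\Gamma$, make it connected with fundamental group $\Gamma$. The second homotopy group relative to $M\times\{1\}$ is then a finitely generated $\Z[\Gamma]$-module. Its generators are represented by embedded $2$-spheres with trivial normal bundle. As $n+1\ge6$, surgery on these spheres yields a manifold $Y_m$ in which $M\times\{1\}$ is included $2$-connectedly.

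By handle trading, $Y_m$ is the trace of surgeries of codimension at least $3$ in the interior of $M\times\{0\}$. The surgery theorem extends $g_0$ to a metric of positive scalar curvature on $Y_m$ which is a product near all boundary faces. Let $g_m$ be its restriction to $M\times\{1\}$. Put $Y_0=M\times[0,1]$.

After attaching cylindrical ends, $Y_m$ has uniformly positive scalar curvature. Outside a compact set it agrees with the manifold defining $\inddiff_d(g_0,g_m)$. The closed manifold $Y_m\cup-(M\times[0,1])$ is spin bordant over $B\Gamma$ to $m$ copies of $X$. So the relative index theorem \cite{Bu} gives $\inddiff_d(g_0,g_m)=-m\,\alpha_d(X)$. By additivity,
\[
\inddiff_d(g_m,g_{m'})=(m-m')\,\alpha_d(X),
\]
which proves (a).

Suppose that a path as in (b) exists. Traversing it slowly gives a metric of positive scalar curvature on $M\times[0,L]$. It is collared along $\partial M\times[0,L]$ and is a product near the two ends. Glue $Y_m$, $M\times[0,L]$ and $-Y_{m'}$ cyclically along the copies of $M$. The result is a compact spin manifold $Y$ with boundary $\partial M\times S^1$, with a collared metric of positive scalar curvature and a map $(Y,\partial Y)\to(B\Gamma,BG)$.

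Relative to its boundary, $Y$ is spin bordant over $B\Gamma$ to the union of $M\times S^1$ and $m-m'$ copies of $X$, counted with orientation. The map on $M\times S^1$ factors through $M$. Its class in $K_{n+1}(B\Gamma,BG)$ therefore vanishes, because $K_1(\mathrm{pt})=0$. The vanishing theorem and naturality now give $(m-m')\,j_{\max}(\alpha_{\max}(X))=0$. Hence $m=m'$.
\end{proof}

\begin{remark}
The obstructions in Corollary~\ref{cor:torus} and Theorem~\ref{thm:nice} cannot be read off from the boundary or from the double, since both admit positive scalar curvature. For the boundary this follows from the surgery theorem, as it bounds a handlebody with handles of index at most $2$. The double has fundamental group $\Gamma$, because $h$ is onto, and is spin null-bordant over $B\Gamma$. The surgery argument of the last proof therefore applies to it as well.
\end{remark}

\end{document}
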